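\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\def\d{\mathrm{d}}
\def\Y{\mathcal{Y}}
\def\A{\mathcal{A}}
\def\D{\mathcal{D}}
\def\K{\mathcal{K}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\mm{\mathbf{m}}
\def\nn{\mathbf{n}}
\def\ee{\mathbf{e}}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{\bf Filtering hidden Markov measures under selection\\ in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\footnotesize
A population with infinitely many possible alleles evolves under mutation, genetic drift and natural selection, and is sampled at arbitrary times. The known exact filters for such Fleming--Viot signals are mixtures with exponentially many components in the neutral case, and infinitely many under selection. We show that inference is nevertheless tractable. Fix the mutation rate and a bound, of any size, on the diploid selection intensity, which may be described by finitely many fitness classes or by a Lipschitz function. We give a randomised algorithm which evaluates the likelihood to any relative accuracy and samples the filtering and smoothing distributions to any accuracy in total variation. Its cost is polynomial in the number of observations, the time horizon and the inverse accuracy, for every data set and any number of observed alleles. The proof rests on a forgetting theorem for the neutral model, at an exponential rate that depends on neither the data nor the dimension. This is derived from a Poincar\'e inequality for projections of the smoothing distributions.
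\end{quote}

\section{Introduction}

\subsection{Hidden Markov measures under selection}

In a hidden Markov model, an unobserved Markov process $X_t$, the \emph{signal}, is seen through observations that are independent given its path. The basic tasks are to evaluate the likelihood and to find the law of $X_t$ given the data. This law is the \emph{filtering distribution} when $t$ is the last observation time, and a \emph{smoothing distribution} at earlier times. In the terminology of \citet{CG06} and \citet{PR14}, a filter is \emph{computable} if its cost is polynomial in the number of observations.

\citet{PRS14,PRS16} took this programme to signals whose states are random measures. They showed that a neutral Fleming--Viot (FV) process, observed through random samples, has filtering distributions that are finite mixtures of Dirichlet processes. Prediction and smoothing were later treated by \citet{ALR21,ALR23}. Two obstacles stand between these results and tractable inference.

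The first is size. If $K$ distinct types have been observed, with multiplicities $m_k$, the propagated mixture has $\prod_k(m_k+1)\ge2^K$ components. In a nonparametric model $K$ grows with the data, typically in proportion to the number of sampling times. In practice the mixture is pruned or simulated; see \citet{KPR21} and \citet{ALR21}.

The second is neutrality. Genetic time series are collected mainly to learn about selection, and under selection the dual process has births, so that the mixtures become infinite \citep{BEG00,BR24}. One strand of work treats two alleles, by numerical, spectral or exact simulation methods \citep{BYN08,SBS14,SJKS25}. Another seeks more convenient duals. Most recently, \citet{SJR26} found a dual with explicit rates for genic selection, which allows the transition law to be simulated for any finite number of alleles. We know of no method for conditioning a selected population on data whose cost is guaranteed to be polynomial in both the number of alleles and the number of sampling times.

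In this paper we provide one. Our main result, Theorem \ref{main}, concerns the infinitely many alleles model with mutation rate $\theta>0$ and diploid selection bounded by $S$. Fitness may depend on the classes of the two alleles, each class having prior probability at least $p$, and on whether the alleles are equal. For $N$ arbitrary observations in $[0,T]$, the likelihood can be computed within a factor $1\pm\eps$, and the conditional law of any $X_t$ can be sampled within $\eps$ in total variation, in time
\[
O\big((NT/p\eps)^{C(\theta,S)}\big).
\]
Selection need not be weak, the data need not come from the model, and the sampling times need not be separated. Corollary \ref{lip} extends this to a continuum of fitness values.

The difficulty is the long horizon. The likelihood ratio between the selected and neutral models varies by a factor exponential in $T$, so reweighting neutral paths is too costly, even if they are drawn exactly from the neutral posterior. We combine three ingredients.

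The first, and the core of the paper, is a forgetting property of the neutral posterior (Theorem \ref{forget}). Up to a relative error that decays exponentially in $L$, the past communicates with the future across a window of length $L$ only through the list of types seen on both sides. The rate depends only on $\theta$, whatever is observed inside the window. Deriving filter stability from a conditional Poincar\'e inequality is an idea of \citet{KMM21}, and log-concavity was used for stability by \citet{S05} and \citet{W21}. Here log-concavity comes from the theory of stable polynomials \citep{BB09}, whose relevance to Kingman's death process was found by \citet{LV10}.

The second is an expansion of the likelihood ratio which represents selection by additional, unobserved samples. It is related to the virtual lineages of \citet{KN97} and to the Poisson points used in exact simulation \citep{JS17}. Each term is a neutral likelihood, which we reduce to a permanent and approximate by the algorithm of \citet{JSV04}.

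The third is a sequential sampler for the terms of this expansion. Forgetting shows that the neutral likelihood predicts the total weight of all continuations within a polynomial factor. That such crude predictions suffice is a principle due to \citet{SJ89}. We implement it with particles, following the variance analysis of \citet{CDG11}.

\subsection{Notations}

Let $\Y$ be a Polish space, $P_0$ a \emph{nonatomic} probability measure on $\Y$, and $\alpha=\theta P_0$. We write $\Pi_\alpha$ for the law of the Dirichlet process, $\la f,x\ra=\int f\,\d x$, $(\theta)_m$ for the rising factorial, and
\[
\lambda_m=m(m-1+\theta)/2,\qquad \gamma=\theta/2,\qquad \beta=\min(1,\gamma),\qquad \kappa=10^{-7}\beta^4 .
\]
For a vector $\mm$ of multiplicities, $|\mm|=\sum_km_k$, and $\ee_k$ is a unit vector. The neutral FV process has generator
\[
\mathbb A\varphi(x)=\frac12\iint x(\d y)(\delta_y-x)(\d y')\,\varphi''(x;y,y')+\frac\theta2\la\varphi'(x;\cdot),P_0-x\ra ,
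\]
and is reversible for $\Pi_\alpha$. Its stationary law is denoted by $\P_0$.

Given $X$, observations $y_i\sim X_{t_i}$, $t_1\le\dots\le t_n$, are independent. Their ties define a partition whose blocks are the \emph{types}, with values $y_1^*,\dots,y_K^*$. Under $\P_0$ these values are i.i.d.\ from $P_0$ given the partition. A \emph{data set} $\pi$ consists of the times and the partition, and
\[
Z(\pi)=\theta^{-K}\,\P_0(\text{the observations induce the partition }\pi).
\]
A \emph{cut} at time $t$ splits the ordered observations into a past, with times $\le t$, and a future, with times $\ge t$. A type is \emph{open} at the cut if it occurs on both sides, and \emph{closed} if it occurs in the past only. The set of open types is $O$.

Numerical inputs are rational. Polynomial running times are understood to be polynomial also in their bit length.

\section{Duality and the neutral filter}\label{sec:dual}

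We start from the recursion of \citet[Theorem 3.3 and Proposition 3.5]{PRS14}. Given the past of a cut, the law of $X_t$ is a mixture of the laws $\Pi_{\alpha+\sum_km_k\delta_{y_k^*}}$, whose unnormalised weights evolve as follows.
\begin{itemize}
\item \emph{Propagation}: $\mm$ jumps to $\mm-\ee_k$ at rate $m_k(\theta+|\mm|-1)/2$.
\item \emph{Update}: an observation of type $k$ sends $\mm$ to $\mm+\ee_k$. The weight is multiplied by $\theta/(\theta+|\mm|)$ if the type is new, and by $m_k/(\theta+|\mm|)$ otherwise.
\end{itemize}
The total weight is the probability of the past partition. Write the weight of $\mm$ as $\theta^{K_-}a(\mm)/(\theta)_{|\mm|}$, where $K_-$ is the number of past types. Between observations, and at an observation of type $k$, we then have respectively
\begin{equation}\label{arec}
\partial_ta(\mm)=\frac12\sum_k(m_k+1)a(\mm+\ee_k)-\lambda_{|\mm|}a(\mm),\qquad a_+(\mm+\ee_k)=m_k\,a_-(\mm),
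\end{equation}
with the last factor $m_k$ omitted when the type is new. Let $b(\mm')$ be the same quantity computed from the future, in reversed time.

It is useful to regard observation $i$ as an individual born at $t_i$ and dying at some $d_i>t_i$. Let $n_s$ be the number alive at time $s$. Let $\ell_i$ be the number of $j<i$ of the same type as $i$ with $d_j>t_i$, except that $\ell_i=1$ for the first observation of a type.

\begin{lemma}\label{life}
For every data set,
\begin{equation}\label{gas}
Z(\pi)=\int\prod_{i=1}^n\ell_i\;\exp\Big\{-\int_{\mathbb R}\lambda_{n_s}\d s\Big\}\prod_{i=1}^n1_{\{d_i>t_i\}}\frac{\d d_i}{2},
\end{equation}
and at every cut
\begin{equation}\label{pair}
Z(\pi)=\sum_{\mm,\mm'}\frac{a(\mm)b(\mm')}{(\theta)_{|\mm|+|\mm'|}}\prod_{k\in O}\frac{\Gamma(m_k+m_k')}{\Gamma(m_k)\Gamma(m_k')},
\end{equation}
where the sum is restricted to $m_k,m_k'\ge1$ for $k\in O$. Let $Q_\pi$ be the probability measure obtained by normalising \eqref{gas}. The posterior law of the mixture index $\mm$, given all the data, is both the $\mm$-marginal of the normalised terms of \eqref{pair} and the $Q_\pi$-law of the type counts of the past individuals alive at the cut.
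\end{lemma}

\begin{proof}
Run the recursion with labelled individuals, and continue it after $t_n$ until all have died. A passage of the total count from $h$ to $h+1$ contributes a factor $1/(\theta+h)$, and a passage from $h+1$ to $h$ contributes $(\theta+h)/2$. The count starts and ends at zero, so the factors $\theta+h$ cancel. This gives \eqref{gas} and the assertion on $Q_\pi$.

Given the index $\mm$, the signal is distributed as if the only past data were a sample at time $t$ with multiplicities $\mm$. This sample has probability $\prod_{k:m_k\ge1}\theta\Gamma(m_k)/(\theta)_{|\mm|}$. By reversibility, its joint probability with the future can be computed by filtering the future first and then drawing the sample from a P\'olya urn. If the future has $K_+$ types and $m_k\ge1$ on $O$, the result is
\[
\sum_{\mm'}\frac{\theta^{K_+}b(\mm')}{(\theta)_{|\mm'|}(\theta+|\mm'|)_{|\mm|}}\prod_{k\in O}(m_k')_{m_k}\prod_{k\notin O,\,m_k\ge1}\theta\Gamma(m_k).
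\]
Divide by the probability of the sample, multiply by the weight of $\mm$, and use $K=K_-+K_+-|O|$. An index with $m_k=0$ for some $k\in O$ gives the future probability zero.
\end{proof}

The next Lemma collects three estimates which hold for all data.

\begin{lemma}\label{est}
Let $\pi$ have at most $n$ observations.
\begin{itemize}
\item[(i)] Moving a group of simultaneous observations by $\Delta$ in time changes $\log Z(\pi)$ by at most $n(\theta+n)|\Delta|$.
\item[(ii)] If the type of $i$ is not observed after time $s$, then $Q_\pi(d_i>s+L\mid d_j,j\ne i)\le e^{-\theta L/2}$.
\item[(iii)] Suppose a type is observed on both sides of $(s,s+L)$ but not inside. Let $\pi'$ be obtained by splitting it there into two types. Then
$Z(\pi)\le\{\exp(n^2e^{-\theta L/2})-1\}Z(\pi')$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Write \eqref{pair} as $\sum a(\mm)G(\mm)$. Comparing terms gives $G(\mm-\ee_k)\le(\theta+n)G(\mm)$. By \eqref{arec}, the derivative of $Z$ in the length of the gap containing the cut is
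\[
\sum_\mm a(\mm)\Big\{\frac12\sum_km_kG(\mm-\ee_k)-\lambda_{|\mm|}G(\mm)\Big\},
\]
which is at most $n(\theta+n)Z/2$ in modulus. A moving group changes two gaps at a time, and the order of simultaneous observations does not affect $Z$.

(ii) The factors $\ell_j$ do not depend on $d_i$ in the range $d_i>s$. Since $\lambda_{h+1}-\lambda_h\ge\theta/2$, the conditional density of $d_i$ on this range is $e^{-\theta d_i/2}$ times a nonincreasing function.

(iii) Cut at $s+L$, before any observation made at that time, and call the type $k$. The weights $a,b$ are the same for $\pi$ and $\pi'$, but $k$ is open for $\pi$ only. Since $\Gamma(m+m')/\Gamma(m)\Gamma(m')\le n^{m}$ when $m+m'\le n$, Lemma \ref{life} gives $Z(\pi)/Z(\pi')\le \E_{Q_{\pi'}}[n^{m_k};m_k\ge1]$. By (ii) this is at most $\sum_{h\ge1}n^h\binom nhe^{-\theta Lh/2}$.
\end{proof}

\section{Forgetting in Fleming--Viot filters}\label{sec:forget}

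\subsection{The projected model}

Fix a cut. We keep one coordinate for each open type and merge everything else into two coordinates. Let $z=((x_k)_{k\in O},u,v)$ range over the simplex, write $x^O=\prod_{k\in O}x_k$, and set
\[
\omega(\d z)=(x^O)^{-1}(uv)^{\gamma-1}\d z .
\]
In this section the multiplicities of the closed types are added into a single entry $m_u$ of $\mm$, and those of the types occurring only in the future into an entry $m_v'$ of $\mm'$. The weights $a,b$ are summed accordingly. For indices with $m_k,m_k'\ge1$ on $O$, define
\[
\phi_\mm=\frac{u^{m_u}}{\Gamma(\gamma+m_u)}\prod_{k\in O}\frac{x_k^{m_k}}{\Gamma(m_k)},\qquad
\psi_{\mm'}=\frac{v^{m_v'}}{\Gamma(\gamma+m_v')}\prod_{k\in O}\frac{x_k^{m_k'}}{\Gamma(m_k')},
\]
and put $A=\sum a(\mm)\phi_\mm$ and $B=\sum b(\mm')\psi_{\mm'}$. Both are divisible by $x^O$. Let $\mu$ be the probability measure proportional to $AB\,\omega$. It is a projection of the smoothing distribution, in which the unobserved part of $\Y$ is shared equally between $u$ and $v$.

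Let $\A$ be the Wright--Fisher generator with mutation parameters $\alpha_k=0$ for $k\in O$ and $\alpha_u=\alpha_v=\gamma$, and let $\D$ be its squared gradient:
\[
\A=\frac12\sum_{i,j}z_i(\delta_{ij}-z_j)\partial_i\partial_j+\frac12\sum_i(\alpha_i-\theta z_i)\partial_i,\qquad
\D f=\sum_iz_i(\partial_if)^2-\Big(\sum_iz_i\partial_if\Big)^2 .
\]
Integration by parts shows that $\A$ is symmetric with respect to $\omega$ on smooth functions divisible by $x^O$, since the boundary terms vanish.

\begin{lemma}\label{proj}
At every cut, $Z(\pi)=\Gamma(\theta)\int AB\,\d\omega$. Between observations, $\partial_tA=\A A$ and $\partial_tB=-\A B$. For the cuts immediately before $(-)$ and after $(+)$ an observation, there is a nonnegative kernel $\K$, determined by its type and by $O_-,O_+$, such that
\[
B_-=\K B_+,\qquad \int A_-\,\K f\,\d\omega_-=\int A_+f\,\d\omega_+\quad(f\ge0).
\]
\end{lemma}

\begin{proof}
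The first claim is \eqref{pair} together with the Dirichlet integral. The second follows from \eqref{arec} and $\A\phi_\mm=\frac12\sum_im_i\phi_{\mm-\ee_i}-\lambda_{|\mm|}\phi_\mm$, where $\phi$ is zero if an entry in $O$ vanishes.

For an observation of type $k$, define, showing only the relevant arguments,
\[
\mathcal Cf(x_k,u,v)=f(u+x_k,v),\qquad
\mathcal Of(u,v)=v^{1-\gamma}\int_0^vf(\xi,u,v-\xi)(v-\xi)^{\gamma-1}\frac{\d\xi}{\xi}.
\]
Set $\K=\mathcal O\,x_k\,\mathcal C$, omitting $\mathcal O$ if $k\in O_-$ and omitting $\mathcal C$ if $k\in O_+$. Multiplication by $x_k$ performs the update in \eqref{arec}, because $x_k\psi_{\mm'}=m_k'\psi_{\mm'+\ee_k}$ for an open type, while a newly opened type acquires the factor $x_k/\Gamma(1)$. The operator $\mathcal C$ does not alter $B$, which is free of $u$. The operator $\mathcal O$ merges $m_k'$ into $m_v'$, because
\[
\mathcal O\Big(\frac{x_k^{h}}{\Gamma(h)}\frac{v^{j}}{\Gamma(\gamma+j)}\Big)=\frac{v^{h+j}}{\Gamma(\gamma+h+j)} .
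\]
Hence $B_-=\K B_+$. A change of variables shows that the adjoints of $\mathcal O$ and $\mathcal C$ with respect to the measures $\omega$ are $\mathcal C$ and $\mathcal O$ with $u$ and $v$ exchanged. The same computation therefore gives $A_+=\K^*A_-$.
\end{proof}

\subsection{A Poincar\'e inequality for the smoothing distributions}

A polynomial is \emph{stable} if it does not vanish when all its variables lie in the open upper half-plane. We use the following facts; see \citet{BB09} and \citet{Wa11}. Each operation below returns a stable polynomial or zero.
\begin{itemize}
\item Taking products, factors, partial derivatives, or limits of bounded degree; identifying variables; substituting $z_k+cz_0$ for $z_k$, with $c\ge0$.
\item Multiplying the coefficient of $z_k^h$, for every $h$, by $\rho^h$, by $e^{-th^2}$ or by $1/\Gamma(c+h)$, where $\rho,t>0$ and $c\ge0$. These are nonnegative multiplier sequences by a classical theorem of Laguerre, and they preserve stability in several variables by Theorem 1.3 of \citet{BB09}.
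\end{itemize}
A homogeneous stable polynomial with nonnegative coefficients has only real zeros along each real line through a point of the open positive orthant. It is therefore log-concave on that orthant.

\begin{lemma}\label{logc}
The functions $A/x^O$ and $B/x^O$ are log-concave on the open simplex. If $O\neq\emptyset$, then under $\mu$ the variable $w=u+v$ has density $w^{\theta-1}q(w)$ with $q$ log-concave.
\end{lemma}

\begin{proof}
Before merging types, let $P=\sum a(\mm)z^\mm z_0^{j-|\mm|}$, where $j$ is the number of past observations. We show that this homogeneous polynomial is stable. By \eqref{arec}, an observation maps $P$ to $z_kP$ or to $z_k^2\partial_kP$. Between observations,
\[
\partial_tP=\tfrac12z_0\textstyle\sum_k\partial_kP-\lambda_{j-z_0\partial_0}P .
\]
The first term generates the substitutions $z_k\mapsto z_k+tz_0/2$. The second multiplies the coefficient of $z_0^h$ by $\exp(-t\lambda_{j-h})$, which has the form $C\rho^he^{-th^2/2}$. Both flows preserve stability, and by the Lie product formula so does the whole evolution. Also $P\ne0$, as the term with no deaths is positive.

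Identify the variables of the closed types with $u$, and apply the multiplier $1/\Gamma(h)$ in each $x_k$. Call the result $P_-$. Applying $1/\Gamma(\gamma+h)$ in $u$ and setting $z_0=1$ gives $A$. Thus $A/x^O$ is log-concave. The same holds for $B/x^O$, with a polynomial $P_+$.

Integrating $AB\,\omega$ over $u+v=w$ replaces the factors involving $u,v$ in each term by
\[
w^{\theta-1}\,w^{m_u+m_v'}/\Gamma(\theta+m_u+m_v').
\]
So the density of $(x,w)$ is proportional to $w^{\theta-1}R/x^O$, where $R$ is obtained from $P_-P_+$ by setting $u=v=w$, applying $1/\Gamma(\theta+h)$ in $w$, and setting $z_0=1$. Hence $R/x^O$ is log-concave, and so is its marginal in $w$, by Pr\'ekopa's theorem.
\end{proof}

When $\theta<2$, the factor $(uv)^{\gamma-1}$ destroys the log-concavity of $\mu$. The second part of the Lemma is what controls the corner $u=v=0$ in the next proof.

\begin{proposition}\label{poincare}
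For every data set, every cut and every bounded $C^1$ function $f$ on the open simplex,
\[
\kappa\Var_\mu f\le\int\D f\,\d\mu .
\]
\end{proposition}

\begin{proof}
Let $C=6/\beta$ and $S_i=\{2^{-i-1}<w\le2^{-i}\}$, $i\ge0$. The density of $\mu$ is a log-concave function times $(uv)^{\beta-1}$. On the convex set $S_i\cup S_{i+1}$, the factor $\max(u,v)^{\beta-1}$ varies by a ratio of at most $8$, and $\min(u,v)$ is concave. By Lemma \ref{needle} in the Appendix, the restriction of $\mu$ to this set satisfies the Poincar\'e inequality with constant $8C^2$. If $O=\emptyset$, then $w=1$ and the proof is complete.

Otherwise let $\mu_i=\mu(S_i)$ and $c_i=\min(\mu_i,\mu_{i+1})$, and let $f_i,V_i$ be the mean and variance of $f$ on $S_i$. Decompose the variance on each $S_i\cup S_{i+1}$ and add the resulting inequalities, to obtain
\begin{equation}\label{local}
\sum_i\mu_iV_i+\frac12\sum_ic_i(f_{i+1}-f_i)^2\le16C^2\int\D f\,\d\mu .
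\end{equation}

Let $M_i=\min(\sum_{j\le i}\mu_j,\sum_{j>i}\mu_j)$. We claim that $M_i\le3Cc_i$. Let $S'$ be $S_i$ or $S_{i+1}$. If $\mu(S')<M_i/2$, then both tails of $w$ have mass at least $M_i/2$ at every level $s$ in $S'$. By Lemmas \ref{logc} and \ref{oned}, the density of $w$ at $s$ is then at least $M_i/(2Cs)$. Integrating gives $\mu(S')\ge M_i/(3C)$, and this bound holds trivially in the remaining case.

Choose a median $i_0$ of $(\mu_i)$ and put $g_i=f_i-f_{i_0}$. Telescoping outwards from $i_0$ and using Cauchy--Schwarz,
\[
\sum_i\mu_ig_i^2\le\sum_iM_i|g_{i+1}^2-g_i^2|\le6C\Big(\sum_ic_i(f_{i+1}-f_i)^2\Big)^{1/2}\Big(\sum_i\mu_ig_i^2\Big)^{1/2}.
\]
Thus $\Var_\mu f\le\sum\mu_iV_i+36C^2\sum c_i(f_{i+1}-f_i)^2$. By \eqref{local} this is at most $1152\,C^4\int\D f\,\d\mu$, and $1152\,C^4\le1/\kappa$.
\end{proof}

\subsection{Forgetting for arbitrary data}

The following Theorem compares two pasts and two futures, separated by a common window.

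\begin{theorem}\label{forget}
Let $\pi_{ij}$, $i,j\in\{0,1\}$, be data sets with at most $n$ observations, each with a first cut at time $s$ and a second at time $s+L$. Suppose that all four have the same open types at each cut and the same observations between the cuts. Suppose also that the observations before the first cut depend only on $i$, and those after the second only on $j$. If
\[
\epsilon_L:=\Big(\frac{\theta+n}{\beta}\Big)^2e^{-\kappa L/2}\le\frac12,
\qquad\text{then}\qquad
\Big|\log\frac{Z(\pi_{00})Z(\pi_{11})}{Z(\pi_{01})Z(\pi_{10})}\Big|\le8n^2\epsilon_L .
\]
\end{theorem}

\begin{proof}
Let $\mathcal T$ be the composition of the semigroups $e^{t\A}$ and kernels $\K$ between the cuts. It is common to the four data sets. By Lemma \ref{proj},
\begin{equation}\label{three}
Z(\pi_{ij})=\sum_{\mm,\mm'}a_i(\mm)\,b_j(\mm')\,\mathsf K(\mm,\mm'),\qquad \mathsf K(\mm,\mm')=\Gamma(\theta)\int\phi_\mm\,\mathcal T\psi_{\mm'}\,\d\omega,
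\end{equation}
with $a_i$ taken at the first cut and $b_j$ at the second. We show that $\mathsf K$ is close to having rank one.

Fix $\mm,\mm'$. Form a data set from the observations in the window, preceded by $m_k$ observations of each open type $k$ and $m_u$ singletons at time $s$, and followed in the same way by $\mm'$ at time $s+L$. For this data set, $A\propto\phi_\mm$ at the first cut and $B\propto\psi_{\mm'}$ at the second. Let $\mu_1,\mu_2$ be its measures $\mu$ at these cuts. Raising entry $k$ of $\mm$, or entry $l$ of $\mm'$, multiplies $\phi_\mm$ by a constant times $z_k$, or $\psi_{\mm'}$ by a constant times $z_l$. Let $B'$ equal $z_lB$ at the second cut and evolve backwards by the same operators as $B$. At each cut $B'$ is a polynomial divisible by $x^O$, and $f=B'/B$ takes values in $[0,1]$. By Lemma \ref{proj}, $\mu(f)$ is the same at all cuts. Hence
\begin{equation}\label{cross}
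\frac{\mathsf K(\mm+\ee_k,\mm'+\ee_l)\,\mathsf K(\mm,\mm')}{\mathsf K(\mm+\ee_k,\mm')\,\mathsf K(\mm,\mm'+\ee_l)}
=1+\frac{\mathrm{Cov}_{\mu_1}(z_k,f)}{\mu_1(z_k)\,\mu_2(z_l)} .
\end{equation}

We follow $\Var_\mu f$ forwards through the window. It does not decrease across an observation, because $(\K B')^2/\K B\le\K(B'^2/B)$ by Cauchy--Schwarz. Between observations, take $\xi>0$ and $\Phi=B'^2/(B+\xi)$. This function is smooth on the closed simplex and divisible by $x^O$. Both $B'$ and $B+\xi$ are annihilated by $\partial_t+\A$, so the symmetry of $\A$ gives
\[
\frac{\d}{\d t}\int A\Phi\,\d\omega=\int A\,(\partial_t+\A)\Phi\,\d\omega=\int A\,(B+\xi)\,\D\Big(\frac{B'}{B+\xi}\Big)\d\omega .
\]
Integrate in time and let $\xi\downarrow0$, using Fatou's lemma on the right. Together with Proposition \ref{poincare}, this yields, for $t<t'$ between consecutive observations,
\[
\Var_{\mu_{t'}}f_{t'}-\Var_{\mu_t}f_t\ge\int_t^{t'}\!\!\int\D f_r\,\d\mu_r\,\d r\ge\kappa\int_t^{t'}\Var_{\mu_r}f_r\,\d r .
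\]
Therefore $\Var_{\mu_1}f\le e^{-\kappa L}\Var_{\mu_2}z_l\le e^{-\kappa L}$.

Each $\mu$ is a mixture of Dirichlet laws whose parameters are at least $\beta$ and sum to at most $\theta+n$. So both means in \eqref{cross} are at least $\beta/(\theta+n)$, and the logarithm of \eqref{cross} is at most $2\epsilon_L$ in modulus.

Let $\mm_0,\mm_0'$ be the minimal indices, with entries $1$ on the open types and $0$ on $u,v$. Multiplying at most $n^2$ ratios \eqref{cross}, we find that $\mathsf K(\mm,\mm')$ is within a factor $\exp(\pm2n^2\epsilon_L)$ of $\mathsf K(\mm,\mm_0')\mathsf K(\mm_0,\mm')/\mathsf K(\mm_0,\mm_0')$, for all indices occurring in \eqref{three}. Substituting in \eqref{three} completes the proof.
\end{proof}

\section{Filtering Fleming--Viot processes with selection}\label{sec:sel}

\subsection{The signal}

Partition $\Y$ into \emph{classes} $\Y_1,\dots,\Y_r$, with $p_c=P_0(\Y_c)\ge p$, so that $r\le1/p$. The \emph{pattern} of a set of observations is their partition into types together with the class of each type. Its neutral probability is
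\begin{equation}\label{patt}
Z(\pi)\prod_{\text{types }k}\theta p_{c(k)} .
\end{equation}
Let $\sigma(y,y')$ be symmetric, bounded by $S$ in modulus, and a function of the pattern of $(y,y')$. Examples are genic selection, $\sigma(y,y')=s_{c(y)}+s_{c(y')}$, and the symmetric overdominance model of \citet{Wat77}, $\sigma(y,y')=-s1_{\{y=y'\}}$, for which $r=p=1$.

Put $H(x)=\frac12\la\sigma,x^{\otimes2}\ra$. The FV process with selection has generator $\mathbb A\varphi+\mathrm{Cov}_x(H',\varphi')$ and reversible law proportional to $e^{2H}\Pi_\alpha$. By the Girsanov formula of \citet{D78}, its stationary law $\P_\sigma$ on $[0,T]$ satisfies
\begin{equation}\label{gir}
\frac{\d\P_\sigma}{\d\P_0}\propto\exp\Big\{H(X_0)+H(X_T)-\int_0^TV(X_s)\d s\Big\},\qquad V=\mathbb AH+\tfrac12\Var_x(H') ;
\end{equation}
see \citet{EK93,EK94}. This is the only property of $\P_\sigma$ that we use. Writing $\sigma_{ij}=\sigma(y_i,y_j)$, we have $V(x)=\la\zeta,x^{\otimes4}\ra$ with
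\begin{equation}\label{zeta}
2\zeta=\sigma_{11}-\sigma_{12}+\theta\big(\la\sigma(y_1,\cdot),P_0\ra-\sigma_{12}\big)+\sigma_{12}(\sigma_{13}-\sigma_{34}).
\end{equation}
This is a function of the pattern of $(y_1,\dots,y_4)$, and $|\zeta|\le S(1+\theta+S)$.

We take $T\ge1$ to be an integer and set $\Lambda=1+2S(1+\theta+S)$. Let $\tau(s)$ be the point of $[0,T]$ nearest to $s$. Define $\eta_s=S(1+\theta+S)-\zeta$ for $s\in[0,T)$, and $\eta_s=(\sigma_{12}+S)/2$ otherwise. Then $0\le\eta_s\le\Lambda$, and the density \eqref{gir} is proportional to $e^\Psi$, where
\[
\Psi=\int_{-1}^{T+1}F_s(X_{\tau(s)})\,\d s,\qquad F_s(x)=\la\eta_s,x^{\otimes4}\ra .
\]
Given $N$ observations in $[0,T]$, their \emph{likelihood} is the $\P_\sigma$-probability of their pattern. Dividing it by $\prod_kp_{c(k)}$ gives the usual density of the sample, in which the distinct values are referred to $P_0$.

\subsection{The neutral step}

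We need a subroutine for neutral data. \citet{JSV04} approximate the permanent of any nonnegative matrix within a factor $1\pm\eps$, with failure probability $\eps'$, in time polynomial in its size, $1/\eps$ and $\log(1/\eps')$. By fixing one row at a time, this also samples a permutation approximately in proportion to its weight.

\begin{proposition}\label{neutral}
For $n$ observations in $[0,T]$, one can compute $Z(\pi)$ within a factor $1\pm\eps$, with failure probability $\eps'$, in time polynomial in $n,T,1/\eps$ and $\log(1/\eps')$. For any $t\in[0,T]$, one can also draw in polynomial time a vector $\nn$ such that $\E\,\Pi_{\alpha+\sum n_k\delta_{y_k^*}}$ is within $\eps$, in total variation, of the neutral conditional law of $X_t$.
\end{proposition}

\begin{proof}
In \eqref{gas}, expand each $\ell_i$ as a sum over the choice of a living parent of the same type, and cut every lifetime at the births of its children. We call the pieces \emph{tokens}. The first observation of a type creates one token. Every other observation absorbs one token created earlier by its type, and creates two. The $n$ tokens that are not absorbed die, each at any time after its creation. Thus $Z(\pi)$ is the sum over absorptions, and the integral over death times, of $2^{-n}\exp(-\int\lambda_{n_s}\d s)$.

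Take a grid $s_0<\dots<s_J$ of mesh $1/M$ which contains $t$ and covers $[0,T+(2/\theta)\log(n/\eps)]$. By Lemma \ref{est}(ii), discarding configurations with a death after $s_J$ loses a fraction at most $\eps$ of the weight. Let $N_j$ and $c_j$ be the numbers of observations and of deaths up to $s_j$. The path $\lambda_{n_s}$ has total variation $O(n(n+\theta))$, and
\[
\lambda_{N_j-c_j}=\lambda_{N_j}-c_j(N_j-1+\gamma)+\binom{c_j}2,\qquad
\prod_{h<c}\Big(1-\frac hM\Big)=\exp\Big\{-\frac1M\binom c2+O\Big(\frac{n^3}{M^2}\Big)\Big\}.
\]
Hence, for a polynomially large $M$ and uniformly over the remaining configurations,
\begin{equation}\label{layers}
\exp\Big\{-\int\lambda_{n_s}\d s\Big\}=e^{O(\eps)}\prod_{j=1}^Je^{-\lambda_{N_j}/M}\rho_j^{c_j}\prod_{h<c_j}(M-h),\qquad \rho_j=\frac{e^{(N_j-1+\gamma)/M}}M .
\end{equation}

Build an acyclic network as follows. The sources are the $2n-K$ tokens. The sinks are the $n-K$ absorbing observations and $n$ terminal vertices. There are also $J$ layers of $M$ internal vertices each.
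\begin{itemize}
\item A token is joined with weight $1$ to every later observation of its type.
\item A token created at $t_i$ is joined to every vertex of layer $j$, with weight $\rho_j/2$ times the length of $(s_{j-1},s_j]\cap(t_i,\infty)$.
\item Every vertex of layer $j-1$ is joined to every vertex of layer $j$ with weight $\rho_j$, and every vertex of layer $J$ to every terminal with weight $1$.
\end{itemize}
A system of vertex-disjoint paths from the sources to the sinks specifies the absorptions and the interval in which each remaining token dies. Given these, exactly $c_j$ paths cross layer $j$, so the number of systems is $n!\prod_j\prod_{h<c_j}(M-h)$. By \eqref{layers}, the total weight of the systems is $e^{O(\eps)}Z(\pi)$ times a known constant.

This total weight is a permanent. Index rows by sources and internal vertices, and columns by sinks and internal vertices. Enter the edge weights, and put $1$ on the diagonal for internal vertices. As the network is acyclic, permutations of nonzero weight correspond exactly to path systems. The entries can be rounded to polynomially many digits. This proves the first claim.

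A sampled system gives the number of deaths of each type up to time $t$. By Lemma \ref{life}, we thus obtain the index $\mm$ at a cut at $t$, from its posterior law up to $O(\eps)$. Given $\mm$, the past may be replaced by a sample with multiplicities $\mm$ at time $t$. Reverse time, and apply the sampler again to the future together with this sample. Its index at the final cut is the required $\nn$.
\end{proof}

\subsection{Selection as ghost observations}

Let $\nu$ be the neutral law of the path given the data. The conditional law under selection is proportional to $e^\Psi\nu$. For $\delta$ the reciprocal of an integer, introduce $J=(T+2)/\delta$ \emph{slots}, with $s_j=-1+(j-1)\delta$, $\tau_j=\tau(s_j)$ and
\[
U=\prod_{j=1}^J\big\{1+\delta F_{s_j}(X_{\tau_j})\big\}.
\]

\begin{lemma}\label{disc}
One can choose $1/\delta$ polynomial in $N,T,1/\eps$ so that, for all data, $|\log\nu(U)-\log\nu(e^\Psi)|\le\eps$ and the normalised versions of $U\nu$ and $e^\Psi\nu$ are within $\eps$ in total variation.
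\end{lemma}

\begin{proof}
Let $\Psi_\delta=\delta\sum_jF_{s_j}(X_{\tau_j})$. Since $|\log U-\Psi_\delta|\le\Lambda^2(T+2)\delta$, it suffices to compare $\Psi$ with $\Psi_\delta$. For $\xi\in[0,1]$, let $\nu_\xi\propto\exp\{(1-\xi)\Psi+\xi\Psi_\delta\}\nu$. The derivatives in $\xi$ of the log-normalising constant, and of the probability of any event, are bounded by $\nu_\xi|\Psi-\Psi_\delta|$.

Let $F=F_0$, and consider a neutral posterior given $n$ observations. The expectation $\chi(s,s')$ of $F(X_s)F(X_{s'})$ is a nonnegative combination of ratios $Z(\pi')/Z(\pi)$, where $\pi'$ has four more observations at $s$ and four at $s'$. Also $\chi\le\Lambda^2$. By Lemma \ref{est}(i),
\[
\E\{F(X_s)-F(X_{s'})\}^2=\chi(s,s)+\chi(s',s')-2\chi(s,s')\le2\Lambda^2(\theta+n+8)^2|s-s'| .
\]
Expanding the exponential writes $\nu_\xi$ as a mixture of such posteriors with $n=N+4G$. Given the path, $G$ is Poisson with mean at most $\Lambda(T+2)$. Therefore
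\[
\nu_\xi|\Psi-\Psi_\delta|\le T\Lambda\sqrt{2\delta}\,\{\theta+N+8+4\Lambda(T+2)\}.\qedhere
\]
\end{proof}

Now expand the product $U$. The term $\delta F_{s_j}(X_{\tau_j})$ is the conditional expectation of $\delta\eta_{s_j}$, evaluated at four additional observations made at time $\tau_j$. We call these \emph{ghosts}, and say that slot $j$ is \emph{active}.

A \emph{configuration} consists of a set of active slots and a pattern on the data and the ghosts which agrees with the data. Its \emph{weight} $W$ is the probability \eqref{patt} of the pattern, multiplied by $\delta\eta_{s_j}$ for each active slot. The total weight is
\begin{equation}\label{total}
R=\P_0(\text{pattern of the data})\,\nu(U).
\end{equation}
Moreover, $U\nu/\nu(U)$ is the mixture, with weights $W/R$, of the neutral posteriors given data and ghosts. In each of these, the values of the types containing only ghosts are drawn independently from $P_0$ conditioned on their classes.

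We build configurations sequentially. Put $n=N+4J$, and let $L$ be the least positive integer such that
\begin{equation}\label{L}
8n^2\epsilon_L\le\log2,\qquad n^2\{\exp(n^2e^{-\theta L/2})-1\}\le\theta p/2 .
\end{equation}
Thus $L=O(\kappa^{-1}\log(n/p))$, up to an additive constant depending on $\theta$. Give slot $j$ the \emph{key} $\tau_j$ and datum $i$ the key $t_i-L$. Reveal slots and data in order of their keys, in $D=J+N$ steps. The data are therefore revealed $L$ units of time ahead of the ghosts.

A \emph{node} of depth $h$ is the restriction of a configuration to the first $h$ steps. It records which revealed slots are active, and the pattern on the revealed ghosts and data. The nodes form a tree whose leaves are the configurations, and each node has at most $(n+r)^4+1$ children. A type made of ghosts may later be joined by a datum, at the step where the first datum of some type is revealed.

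For a node $g$, let $R(g)$ be the total weight of the leaves below it. Let $W(g)$ be the weight of its \emph{minimal completion}, in which all later slots are inactive and no type made of ghosts is later joined by data. Proposition \ref{neutral} evaluates $W(g)$. If $W(g)=0$ then $R(g)=0$, and we discard the node.

\begin{proposition}\label{ahead}
For any two nodes $g,\tilde g$ of the same depth,
\[
\frac{R(g)}{W(g)}\le\Xi\,\frac{R(\tilde g)}{W(\tilde g)},\qquad \Xi=8e^{\Lambda(3L+3)} .
\]
\end{proposition}

\begin{proof}
Let $s$ be the key of the last revealed step. Call the revealed ghosts \emph{early}; their times are at most $s$. Call a slot, and its ghosts, \emph{late} if $\tau_j\ge s+3L$. Let $R^\circ(g)$ be the weight of those leaves below $g$ in which every unrevealed active slot is late. Summing over the other unrevealed slots inserts their factors of $U$ into an expectation, and the product of these factors lies in $[1,e^{\Lambda(3L+3)}]$. Hence
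\begin{equation}\label{mid}
R^\circ(g)\le R(g)\le e^{\Lambda(3L+3)}R^\circ(g).
\end{equation}

Place a first cut at time $s+L$, between the revealed and the unrevealed data, and a second at time $s+2L$. Call a leaf counted in $R^\circ(g)$ \emph{bad} if it has a type of one of the following kinds.
\begin{itemize}
\item[(a)] It contains early ghosts and no revealed datum, but does not consist only of early ghosts.
\item[(b)] It contains late ghosts and no datum after the second cut, but does not consist only of late ghosts.
\end{itemize}
Such a type is observed on both sides of $(s,s+L)$, or of $(s+2L,s+3L)$ respectively, and not inside. Split it there, giving both parts the original class. This changes neither the node, nor the pattern of the data, nor any factor $\eta_{s_j}$. So it produces another leaf counted in $R^\circ(g)$. By Lemma \ref{est}(iii) and \eqref{patt}, the bad leaf weighs at most $\{\exp(n^2e^{-\theta L/2})-1\}/(\theta p)$ times the new one. A leaf arises in this way from at most $n^2$ bad leaves. By \eqref{L}, the bad leaves carry at most half of $R^\circ(g)$.

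Let $\mathcal G$ be the set of configurations with late ghosts only, in which every type containing a ghost either contains a datum after the second cut or contains no data. This set depends only on the depth. The leaves that are not bad are exactly the unions $g\cup g'$, $g'\in\mathcal G$, where the ghosts of $g$ are placed as in its minimal completion and share a type with those of $g'$ only through a datum.

Adding the ghosts of $g$ or $g'$ to the data changes the set of open types at neither cut. Indeed, early ghosts only join types already present before the first cut, or form types of their own, and symmetrically for late ghosts. So Theorem \ref{forget} applies to the data alone, with $g$, with $g'$, and with both. The factors $\theta p_c$ and $\delta\eta_{s_j}$ cancel in the cross ratio. Writing $W(\emptyset)$ for the weight of the data alone,
\[
\frac12\le\frac{W(g\cup g')\,W(\emptyset)}{W(g)\,W(g')}\le2
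\]
whenever $W(g')>0$. With $c=\sum_{g'\in\mathcal G}W(g')/W(\emptyset)$, it follows that $c/2\le R^\circ(g)/W(g)\le4c$. Now use \eqref{mid}.
\end{proof}

\subsection{The filtering algorithm}

We can now prove the main result. The output has the same form as the neutral filter, namely a Dirichlet process with finitely many added atoms. We assume that one can sample from $P_0$ conditioned on a class; otherwise the unobserved atoms are reported by their classes.

\begin{theorem}\label{main}
Fix $\theta>0$ and $S<\infty$. There is a randomised algorithm which takes as input the class probabilities $p_c\ge p$, a selection function $|\sigma|\le S$, any $N$ observations at any times in $[0,T]$, a time $t\in[0,T]$ and $\eps\in(0,1)$. It runs in time polynomial in $N$, $T$, $1/p$ and $1/\eps$, and returns:
\begin{itemize}
\item[(i)] a number which, with probability at least $3/4$, is within a factor $1\pm\eps$ of the likelihood under $\P_\sigma$;
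\item[(ii)] a random measure $\hat\alpha=\alpha+\sum_kn_k\delta_{\hat y_k}$, with finitely many atoms, such that
\[
\big\|\E\,\Pi_{\hat\alpha}-\P_\sigma(X_t\in\cdot\mid y_1,\dots,y_N)\big\|_{\mathrm{TV}}\le\eps .
\]
\end{itemize}
\end{theorem}

\begin{proof}
It suffices to obtain errors $O(\eps)$ for small $\eps$. Choose $\delta$ by Lemma \ref{disc} and $L$ by \eqref{L}. Then $n$, $D$ and $\Xi$ are polynomially bounded.

Suppose first that $W$ can be evaluated exactly. Start with $I$ particles at the root, and put $Y_0=W(\emptyset)$. At step $h$, given particles $g_1,\dots,g_I$ of depth $h-1$, assign mass $W(g')/W(g_i)$ to each pair $(i,g')$ with $g'$ a child of $g_i$. Multiply $Y_{h-1}$ by the total mass divided by $I$ to obtain $Y_h$. Then draw $I$ new particles independently in proportion to these masses.

For the particles of depth $h$, let
\[
\mathcal M_h=Y_h\,\frac1I\sum_{i=1}^I\frac{R(g_i)}{W(g_i)} .
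\]
Since $R(g)$ is the sum of $R$ over the children of $g$, this is a martingale, with $\mathcal M_0=R$ and $\mathcal M_D=Y_D$. By Proposition \ref{ahead}, each summand is at most $\Xi$ times its conditional mean. Hence $\E\mathcal M_h^2\le(1+\Xi/I)\,\E\mathcal M_{h-1}^2$, and $I=\lceil100\,\Xi D/\eps^2\rceil$ gives
\begin{equation}\label{var}
\E(Y_D/R-1)^2\le\eps^2/50 .
\end{equation}
Let $\hat g$ be the first final particle and $E$ a set of leaves. The same martingale, with $R(\cdot)$ restricted to $E$, shows that $\E[Y_D1_{\{\hat g\in E\}}]$ is the total weight of $E$. By \eqref{var}, the law of $\hat g$ is within $\eps$ of $W/R$ in total variation.

The procedure evaluates $W$ at polynomially many nodes. Replace each value by an estimate from Proposition \ref{neutral} with relative error $\eps$, computed once and stored. For the analysis, imagine that all nodes are estimated in advance, and that every failed estimate is replaced by the true value. For the resulting weights, each leaf changes by a factor $1\pm\eps$, and Proposition \ref{ahead} holds with $4\Xi$. So the preceding argument applies with $I$ multiplied by four. The actual run coincides with the imagined one until it first queries a failed estimate. This has probability at most $\eps$ for a polynomially small $\eps'$.

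By \eqref{total} and Lemma \ref{disc}, $Y_D$ approximates $\E_0[e^\Psi;\text{pattern of the data}]$. A second run with no data approximates $\E_0[e^\Psi]$. Their ratio gives (i). For (ii), draw values for the types of $\hat g$ that contain only ghosts, and apply the sampler of Proposition \ref{neutral} to the data and ghosts of $\hat g$. The mixture representation following \eqref{total} and Lemma \ref{disc} give the required bound.
\end{proof}

Part (ii) covers filtering, smoothing and prediction, according to the position of $t$. Predictive probabilities of future samples are ratios of likelihoods, so part (i) gives them to relative accuracy. Since the cost is polynomial in $1/p$, the classes can also be removed.

\begin{corollary}\label{lip}
Let $P_0$ be uniform on $[0,1]^d$, and let $\sigma(y,y')=\sigma_0(y,y')+\sigma_1(y)1_{\{y=y'\}}$, where $\sigma_0$ is symmetric and $\sigma_0,\sigma_1$ are fixed Lipschitz functions computable in polynomial time. Then Theorem \ref{main} holds, for the density of the sample, with cost polynomial in $N$, $T$ and $1/\eps$.
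\end{corollary}

\begin{proof}
Round $\sigma_0,\sigma_1$ to be constant on cubes of side of order $\eps/T$, and take these cubes as classes. By \eqref{zeta}, the exponent in \eqref{gir} changes by $O(\eps)$, uniformly over paths. Hence the density of the sample and the conditional law of the path change by factors $e^{O(\eps)}$. Moreover $1/p=O((T/\eps)^d)$.
\end{proof}

\section{Interpretations and concluding remarks}

In the neutral filter, every observation adds an atom to the base measure and the dual process gradually removes it. Selection adds further atoms, the ghosts, at a bounded rate. The dual can remember for an arbitrarily long time that a type exists, because the data may show that type again. Theorem \ref{forget} says that it remembers nothing else for much longer than $\kappa^{-1}\log n$. Over such a period, selection distorts probabilities by only a polynomial factor. This is why a neutral calculation can guide the algorithm at any fixed strength of selection.

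The nonatomic base measure is used in an essential way. A type seen on both sides of a cut must be present at the cut, so both $A$ and $B$ are divisible by its frequency. This cancels the singular factor $1/x_k$ in $\omega$ and leaves only two singular coordinates, however many types there are.

The result establishes polynomial complexity and is not a practical algorithm as it stands. The exponent is of order $\Lambda/\kappa$, so it grows with $S$ and as $\theta\downarrow0$, and we have not tried to optimise $\kappa$. We do not know whether the exponent can be made independent of $S$. The proof also assumes that the fitness class of an observed allele is known, and it does not cover parent-dependent mutation or recombination.

\appendix
\section*{Appendix}
\setcounter{section}{1}\setcounter{theorem}{0}

The two Lemmas below adapt the cross-ratio isoperimetry of \citet{L99} to densities with one singular factor.

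\begin{lemma}\label{oned}
Let $\rho=q\,\varphi^{b-1}$ be a probability density on $(0,1)$, where $q$ is positive and log-concave, $\varphi$ is positive and concave, and $\beta\le b\le1$. With $C=6/\beta$,
\[
\min\Big(\int_0^s\rho,\int_s^1\rho\Big)\le C\,s(1-s)\rho(s),\qquad
\Var_\rho f\le C^2\int_0^1s(1-s)f'(s)^2\rho(s)\,\d s,
\]
for all $s\in(0,1)$ and all bounded $C^1$ functions $f$.
\end{lemma}

\begin{proof}
By symmetry, take $s\le1/2$. If $q\le e\,q(s)$ on $(0,s)$, then $\varphi(t)\ge\varphi(s)t/s$ gives $\int_0^s\rho\le e\,s\rho(s)/b$. Otherwise log-concavity gives $q(t)\le q(s)e^{-(t-s)/s}$ for $t>s$. There we also have $\varphi(t)\ge\varphi(s)(1-t)/(1-s)$, so
\[
\int_s^1\rho\le\rho(s)\int_s^1e^{-(t-s)/s}\Big(\frac{1-t}{1-s}\Big)^{b-1}\d t\le\frac{s\rho(s)}b ,
\]
by Chebyshev's inequality for oppositely monotone functions. This proves the first bound.

Let $f_0$ be the value of $f$ at the median of $\rho$. Integrating by parts on each side of the median,
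\[
\int(f-f_0)^2\rho\le2C\int|f-f_0|\,|f'|\,s(1-s)\rho .
\]
Cauchy--Schwarz and $s(1-s)\le1/4$ give the second bound.
\end{proof}

\begin{lemma}\label{needle}
Let $\rho=q\,\varphi^{\beta-1}$ be a probability density on an open convex subset of the simplex, with $q$ positive and log-concave and $\varphi$ positive and concave. Then $\Var_\rho f\le C^2\int\D f\,\rho$ for all bounded $C^1$ functions $f$, with $C=6/\beta$.
\end{lemma}

\begin{proof}
By exhaustion, it suffices to treat a compact convex body in the interior of the domain. Let $d$ be its dimension. We use the localisation lemma \citep[Section 2]{KLS95} in the following form. If $f_1,f_2$ are continuous on the body, with $\int f_1=0$ and $\int f_2>0$, then the same two relations hold for the integrals along some segment $z(s)=(1-s)z^0+sz^1$ of the body, with weight $\ell(s)^{d-1}$ for some affine $\ell\ge0$.

Suppose the inequality fails for some $f$ with mean zero, and take $f_1=f\rho$ and $f_2=(f^2-C^2\D f)\rho$. On the resulting segment, the density $\ell^{d-1}\rho$ has the form required by Lemma \ref{oned}. Cauchy--Schwarz gives
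\[
\Big(\frac{\d}{\d s}f(z(s))\Big)^2\le\D f(z)\sum_i\frac{(z^1_i-z^0_i)^2}{z_i}\le\frac{\D f(z)}{s(1-s)},
\]
where the last step uses $s(1-s)(z^1_i-z^0_i)^2=(z_i^1-z_i)(z_i-z_i^0)\le z_i(z_i^0+z_i^1-z_i)$. By Lemma \ref{oned}, the integral of $f_2$ along the segment is nonpositive, which is a contradiction.
\end{proof}

\end{document}
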